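# Distinct sums and prescribed differences for composite moduli: the conjectures of Snevily, Bacher and Meszka–Pasotti–Pellegrini

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Snevily's conjecture that, for $k<n$ and any integers $b_1,\dots,b_k$, some permutation $\pi$ of $\{1,\dots,k\}$ makes the sums $b_i+\pi(i)$ distinct modulo $n$. We also determine, for every odd $v$, the possible lists of differences of a partition of $\mathbb Z_v\setminus\{0\}$ into pairs. This proves the Meszka–Pasotti–Pellegrini conjecture, which contains Bacher's seating couples conjecture. Both results follow from theorems on restricted value sets that do not require a prime modulus.

## 1. Introduction

Write $\mathbb Z_n=\mathbb Z/n\mathbb Z$. Sequences and lists may have repeated terms.

### 1.1. Distinct sums

In 1999 Snevily [16, Conjecture 4] made the following conjecture, quoted in the form given in [8].

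> If $k<n$ and $b_1,\dots,b_k\in\mathbb Z_n$, then there is $\pi\in S_k$ such that $b_1+\pi(1),\dots,b_k+\pi(k)$ are distinct in $\mathbb Z_n$.

The best previous results known to us are these.

- The case $k=n-1$ follows from a theorem of M. Hall [5].
- Alon [1] proved the conjecture for prime $n$.
- Kézdy and Snevily [8] proved it for $2k\le n+1$. Sun and Yeh [18] generalized their theorem without enlarging this range.

Hao and Ning [6] recently proved the conjecture of Dasgupta, Károlyi, Serra and Szegedy [3], after partial results in [4]. Their theorem allows any $k$-set in place of $\{1,\dots,k\}$, but requires $k$ to be less than the least prime factor of $n$. For composite $n$ this lies inside the Kézdy–Snevily range. Snevily's conjecture on Latin transversals, proved by Arsovski [2], is a different statement: it requires odd order and distinct $b_i$.

We prove the conjecture in full, together with an extension to all $k$.

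**Theorem A.** *Let $n,k\ge1$ and $b_1,\dots,b_k\in\mathbb Z_n$.*

1. *If $k<n$, there is $\pi\in S_k$ for which the sums $b_i+\pi(i)$ are distinct.*
2. *For arbitrary $k$, there is $\pi\in S_k$ for which every residue occurs $\lfloor k/n\rfloor$ or $\lceil k/n\rceil$ times among these sums, if and only if $n\nmid k$ or $\sum_i b_i=0$.*

### 1.2. Prescribed differences

Let $G$ be an abelian group of odd order $v=2m+1\ge3$. A *realization* of a list $d_1,\dots,d_j$ of nonzero elements is a system of $j$ disjoint pairs $\{x_i,x_i+d_i\}$. If $j=m$, a realization can be translated to a partition of $G\setminus\{0\}$.

Bacher conjectured that every list of $m$ units of $\mathbb Z_v$ is realizable (see [15] and [7, Conjecture 1]). Pasotti and Pellegrini [14], extending a conjecture of Meszka, proposed a characterization of all realizable lists (see also [13, Conjecture 2]). The previous results are as follows.

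- Preissmann and Mischler [15] settled the case of prime $v$. Other proofs appear in [7, 9].
- Pasotti and Pellegrini [14] proved that their condition is necessary. They established sufficiency for $v\le23$, for lists with at most two distinct lengths, and for some other special lists.
- Karasev and Petrov [7, Theorem 3] proved that, given $m$ bases of $G=\mathbb F_p^r$, one can choose an element from each so as to obtain a realizable list.

The analogue of Bacher's conjecture for even moduli was proved in [10]. To our knowledge, both conjectures for odd moduli have remained open. The next theorem is the conjectured characterization.

**Theorem B.** *Let $v=2m+1$. A list $d_1,\dots,d_m$ of nonzero elements of $\mathbb Z_v$ is realizable if and only if, for every positive divisor $\delta$ of $v$,*
$$
\#\{i: d_i\in\delta\mathbb Z_v\}\le\frac{v-\delta}{2}.\tag{1}
$$

We also extend the Karasev–Petrov theorem to all abelian groups of odd order. Bacher's conjecture is the case in which every $S_i$ is a singleton.

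**Theorem C.** *Let $G$ be an abelian group of order $2m+1$, and let $S_1,\dots,S_m$ be generating sets of $G$. Then $G\setminus\{0\}$ can be partitioned into pairs $\{x_i,y_i\}$ with $y_i-x_i\in S_i$.*

### 1.3. Method

Sun's paper [17] treats solvability as a question about the size of a value set. To bound the values taken on tuples with distinct coordinates, Sun supposes that there are too few. He then ties the $i$-th variable to the $i$-th residue class modulo the degree. This isolates the staircase term $\prod x_i^{i-1}$ of the Vandermonde determinant, and the Combinatorial Nullstellensatz gives a contradiction.

Our proof of Theorem A resembles this in outline. We relax one constraint, study the resulting restricted value set, and tie the $i$-th coordinate to the $i$-th of the supposed values (Theorem 3.1). The Nullstellensatz step does not carry over to $\mathbb Z_n$. We use Hall's exchange argument [5], viewed as a reflection $x\mapsto w-x$, and a deletion rule of Linial, Meshulam and Rosenthal [12].

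For Theorems B and C we again relax one constraint and study a restricted value set. Reflections show that it is the complement of a subgroup (Theorem 4.2). Hall's argument was previously adapted to pairings in characteristic two by Kovács [11].

The only result we use without proof is the marriage theorem.

## 2. Hall's exchange

The arguments of this section are essentially those of [5].

Let $G$ be an abelian group. A *placement* of $b_1,\dots,b_k\in G$ is a choice of distinct *positions* $x_1,\dots,x_k\in G$ such that the *targets* $x_i+b_i$ are also distinct.

**Lemma 2.1.** *Suppose a placement has position set $X$ and target set $C$. Let $z\in G\setminus X$ and $c\in C$. Then, for some $z'\in X$ and $c'\notin C$, the same sequence has a placement with position set $(X\setminus\{z'\})\cup\{z\}$ and target set $(C\setminus\{c\})\cup\{c'\}$.*

*Proof.* Put $w=z+c$ and $y_0=z$. As long as $w-y_j\in C$, let $y_{j+1}$ be the position of the term whose target is $w-y_j$.

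The element $y_{j+1}$ determines $y_j$. Also $y_0\notin X$, whereas all later $y_j$ lie in $X$. Hence the $y_j$ are distinct, and the process stops at some $y_\ell$ with $w-y_\ell\notin C$. Since $w-y_0=c$, we have $\ell\ge1$.

For $1\le j\le\ell$, the term at position $y_j$ equals $w-y_{j-1}-y_j$. Move it to position $y_{j-1}$. Its target changes from $w-y_{j-1}$ to $w-y_j$. Making all these moves simultaneously gives the required placement, with $z'=y_\ell$ and $c'=w-y_\ell$. ∎

**Corollary 2.2.** *If $Y\subseteq G$ and $|Y|\ge k+1$, then every sequence $b_1,\dots,b_k$ has a placement with positions in $Y$.*

*Proof.* The case $k=0$ is trivial. By induction, place $b_1,\dots,b_{k-1}$ in $Y$, and let $u,z\in Y$ be distinct unused positions. If $u+b_k$ is a target, apply Lemma 2.1 with $z$ and $c=u+b_k$. In either case $u$ is now unused and $u+b_k$ is not a target. Place $b_k$ at $u$. ∎

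**Corollary 2.3 (M. Hall).** *If $|G|=N$ and $b_1+\dots+b_N=0$, then $b_1,\dots,b_N$ has a placement.*

*Proof.* Place the first $N-1$ terms. Let $z$ be the unused position, $c$ the unused target, and $\Sigma$ the sum of all elements of $G$. Summing the targets gives $\Sigma-c=\Sigma-z-b_N$. So $c=z+b_N$, and $b_N$ can be placed at $z$. ∎

## 3. A restricted value set, and the proof of Theorem A

Call a nonempty family $\mathcal F$ of $k$-subsets of $\mathbb Z_n$ an *exchange family* if, whenever $c\in C\in\mathcal F$, there is $c'\notin C$ with $(C\setminus\{c\})\cup\{c'\}\in\mathcal F$. For example, the $k$-subsets of any set with more than $k$ elements form an exchange family.

**Theorem 3.1.** *Let $1\le k<n$, and let $\mathcal F$ be an exchange family of $k$-subsets of $\mathbb Z_n$. Then the value set*
$$
V(\mathcal F)=\{x_1+\dots+x_k:\{x_1,\dots,x_k\}\in\mathcal F\}
$$
*is not contained in any set of $k$ consecutive residues.*

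For prime $n$ this follows from the collapsibility of the sum complexes of arithmetic progressions [12]. The choice of the element to be exchanged below is the one made there.

*Proof.* Suppose that $V(\mathcal F)\subseteq\{a+1,\dots,a+k\}$. Represent each $C\in\mathcal F$ by integers
$$
0\le c_1<\dots<c_k\le n-1,
$$
and define $s(C)\in\{1,\dots,k\}$ by $\sum_i c_i\equiv a+s(C)\pmod n$.

For each $C$, with $s=s(C)$, choose a successor $C'\in\mathcal F$ obtained by exchanging $c_s$ for some $c'\notin C$. Put $s'=s(C')$. Comparing sums gives $c'\equiv c_s+s'-s\pmod n$, so $s'\ne s$. Since $c_i-i$ is nondecreasing in $i$,
$$
c_1\le c_s+1-s\le c_s+s'-s\le c_s+k-s\le c_k .
$$
Thus the representative of $c'$ in $\{0,\dots,n-1\}$ satisfies the integer equation
$$
c'=c_s+s'-s.\tag{2}
$$

As $\mathcal F$ is finite and nonempty, the successor map has a cycle. Let $r$ be the least value of $s(C)$ on this cycle. Consider any step $C\to C'$ of the cycle.

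- If $s>r$, then (2) and $s'\ge r$ give $c'\ge c_s-(s-r)\ge c_r$. Since $c'\notin C$, we have $c'>c_r$. So the $r$-th smallest element is unchanged.
- If $s=r$, then $s'>r$, and (2) shows that $c_r$ is replaced by a larger integer. So the $r$-th smallest element strictly increases.

The second case occurs at least once. The $r$-th smallest element therefore cannot return to its initial value, a contradiction. ∎

**Proof of Theorem A(1).** Since $k<n$, the set $Y=\{0,1,\dots,k\}\subseteq\mathbb Z_n$ has $k+1$ elements. Let $\mathcal F$ be the family of target sets of all placements of $b_1,\dots,b_k$ with positions in $Y$. It is nonempty by Corollary 2.2. Lemma 2.1, applied with the unused element of $Y$ as $z$, shows that it is an exchange family.

Put $T=\sum_{y\in Y}y+\sum_i b_i$. If a placement leaves $z\in Y$ unused, its targets sum to $T-z$. By Theorem 3.1, these sums do not all lie in $\{T-k,\dots,T-1\}$. Hence some placement leaves $0$ unused. Its positions are $1,\dots,k$, as required. ∎

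**Proof of Theorem A(2).** Suppose $n\mid k$ and the sums are equidistributed. Then they form the same multiset modulo $n$ as $1,\dots,k$, which forces $\sum_i b_i=0$. This proves necessity.

For sufficiency, use induction on $k$. Part (1) and Corollary 2.3 cover $k\le n$. Let $k>n$, and put $d=b_{k-n+1}+\dots+b_k$. The sequence
$$
b_1+d,\ b_2,\ \dots,\ b_{k-n}
$$
has the same total and the same length modulo $n$ as the original. By induction, some $\pi\in S_{k-n}$ gives it an equidistributed multiset of sums, say $M$. Put $t=b_1+\pi(1)$.

The sequence $b_{k-n+1},\dots,b_{k-1},b_k-d$ has $n$ terms and total zero, so Corollary 2.3 gives it a placement. Translate the positions so that the last term has target $t$. Represent these positions by $k-n+1,\dots,k$, thereby extending $\pi$ to $S_k$. The sums for the two modified sequences together consist of $M$ and one copy of each residue.

Now restore $b_1$ and $b_k$. The first sum changes from $t+d$ to $t$, and the last changes from $t$ to $t+d$. The multiset of sums is unchanged, so it is equidistributed. ∎

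## 4. The value set of the last difference

Let $G$ be an abelian group of odd order $2m+1\ge3$. Fix a realizable list $L$ of length $m-1$. Each realization of $L$ leaves exactly three elements uncovered, which we call its *holes*. Let $\mathcal T$ be the family of all these triples of holes, and put
$$
D(L)=\{x-y:\ x,y\in T,\ x\ne y,\ T\in\mathcal T\}.
$$
For $d\ne0$, the list obtained by appending $d$ to $L$ is realizable exactly when $d\in D(L)$.

A reflection $x\mapsto w-x$ sends a pair with difference $\pm d$ to another such pair. In particular, $T\in\mathcal T$ implies $w-T\in\mathcal T$. We can also reflect just one hole, although we cannot choose which.

**Lemma 4.1.** *For every $T\in\mathcal T$ and $w\in G$, there is $z\in T$ such that $(T\setminus\{z\})\cup\{w-z\}\in\mathcal T$.*

*Proof.* Since $|G|$ is odd, the reflection $\rho(x)=w-x$ has a unique fixed point $f$. If $f\in T$, take $z=f$.

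Otherwise, take a realization with hole set $T$. Form the multigraph on $G$ whose edges are the pairs of the realization and the two-element orbits of $\rho$. The point $f$ and the three holes have degree one, and all other vertices have degree two. The component $K$ containing $f$ is therefore a path from $f$ to a hole $z$, and it contains no other hole.

We have $\rho(K)=K$, and the pairs of the realization that meet $K$ partition $K\setminus\{z\}$. Replace these pairs by their images under $\rho$. The new pairs have the same differences and partition $K\setminus\{w-z\}$. Nothing outside $K$ changes. ∎

**Theorem 4.2.** *The set $G\setminus D(L)$ is a proper subgroup of $G$.*

*Proof.* Let $d\notin D(L)$ be nonzero, and let $\{x,y,z\}\in\mathcal T$, with its elements named in any order. Apply Lemma 4.1 with $w=x+y+d$.

If $x$ were the reflected hole, the new triple would contain $y+d$ and $y$, giving $d\in D(L)$. The same argument excludes $y$. Hence $\{x,y,w-z\}\in\mathcal T$. Applying the reflection $u\mapsto x+y-u$ to this whole triple gives
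$$
\{x,y,z-d\}\in\mathcal T.\tag{3}
$$

Let $H$ be the subgroup generated by $G\setminus D(L)$. Since $G$ is finite, repeated use of (3) shows that $\{x,y,z+h\}\in\mathcal T$ whenever $\{x,y,z\}\in\mathcal T$ and $h\in H$.

Suppose that $h\in H\cap D(L)$. Choose $\{x,y,z\}\in\mathcal T$ with $x-z=h$. Then $\{x,y,z+h\}$ is a member of $\mathcal T$ with only two elements, which is impossible. Thus $H=G\setminus D(L)$. This subgroup is proper because $D(L)$ is nonempty. ∎

**Corollary 4.3.** *Let $e_1,\dots,e_m$ be realizable in $G$, and let $S_1,\dots,S_m\subseteq G$ satisfy $e_i\in\langle S_i\rangle$. Then some list $d_1,\dots,d_m$ with $d_i\in S_i\setminus\{0\}$ is realizable.*

*Proof.* Replace the terms one at a time. At step $i$, let $L$ be the current list with $e_i$ deleted. The subgroup $G\setminus D(L)$ does not contain $e_i$, so it does not contain $S_i$. Replace $e_i$ by any $d_i\in S_i\cap D(L)$. ∎

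**Proof of Theorem C.** The pairs $\{x,-x\}$ with $x\ne0$ realize some list of length $m$. Apply Corollary 4.3 to this list, and translate so that the uncovered element is $0$. ∎

## 5. Proof of Theorem B

Let $G=\mathbb Z_v$. Condition (1) says that every subgroup $H$ satisfies
$$
\#\{i:d_i\in H\}\le\frac{v-[G:H]}2.\tag{4}
$$
This is necessary, as observed in [14]: each coset of $H$ has odd size, so the pairs with difference in $H$ miss at least one point of every coset.

Now assume (4). By Corollary 4.3 with $S_i=\{d_i\}$, it suffices to construct $m$ disjoint pairs such that the difference of the $i$-th pair lies in $\langle d_i\rangle$.

### Step 1. A partition of $G$ into cubes

Write $G=\bigoplus_pG_p$, where $G_p$ is the Sylow $p$-subgroup, and identify $G_p$ with $\mathbb Z_{p^{a}}$, where $a=a(p)$. A *type* is a nontrivial subgroup of $G$ of prime power order. Thus the types are the groups $P=p^jG_p$ with $0\le j<a$. Let $u_P=p^j\in G_p$, a generator of $P$. A pair *has type $P$* if its difference generates $P$.

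Every element of $G_p$ has a unique expansion
$$
\sum_{j=0}^{a-1}\varepsilon_jp^j,\qquad \varepsilon_j\in\mathbb Z,\quad|\varepsilon_j|\le\frac{p-1}2 .
$$
Pair each nonzero element with the element obtained by negating its highest nonzero digit. Call these pairs *dominoes*. They partition $G_p\setminus\{0\}$. If the negated digit is $\varepsilon_j$, the difference is $\pm2\varepsilon_jp^j$, so the domino has type $p^jG_p$. We need two properties.

**(a)** For every type $P$, the pair $\{u_P,-u_P\}$ is a domino of type $P$.

**(b)** For every subgroup $K\le G_p$, exactly $[G_p:K]$ elements of $G_p$ lie in no domino whose type is contained in $K$. Indeed, for $K=p^jG_p$ with $0\le j\le a$, these are the $p^j$ elements whose digits in positions $\ge j$ vanish.

A *cell* is a product $\prod_pB_p$ in which each $B_p$ is either $\{0\}$ or a domino of $G_p$. The cells partition $G$. A cell with $s$ domino factors is an $s$-dimensional cube. Its *types* are the types of those factors, and they belong to distinct primes.

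Give each cell of dimension $s\ge1$ the *capacity* $2^{s-1}$, which is half its size. The total capacity is $m$.

### Step 2. Assigning the indices to cells

An *assignment* sends each index $i\in\{1,\dots,m\}$ to a cell of positive dimension and gives it a *label*, subject to two conditions:

- the label of $i$ is a type $P$ of its cell with $P\le\langle d_i\rangle$;
- each such cell receives exactly as many indices as its capacity.

We claim that an assignment exists. Let $J$ be a nonempty set of indices, and put $H=\langle d_i:i\in J\rangle$. The subgroups of $G_p$ form a chain, so for each $p$ there is $i\in J$ with $H\cap G_p=\langle d_i\rangle\cap G_p$. Hence any cell having a type contained in $H$ can accept some index of $J$.

By (b), the cells with no type contained in $H$, including the cell $\{0\}$, cover exactly
$$
\prod_p[G_p:H\cap G_p]=[G:H]
$$
points. The other cells therefore have total capacity $(v-[G:H])/2$, which is at least $|J|$ by (4). The marriage theorem, with each cell repeated according to its capacity, gives an assignment.

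### Step 3. Controlling parity

In each cell of dimension at least two, split the assigned indices into groups of two, called *duos*. A two-dimensional cell holds exactly one duo. A duo is *mixed* if its labels differ. We write $PQ$ for a duo with labels $P$ and $Q$.

Choose the assignment and the splitting so that the number of mixed duos is as small as possible.

If $P$ and $Q$ are types belonging to different primes, then by (a) the four-point set
$$
Z_{PQ}=\{\pm u_P\pm u_Q\}
$$
is a cell with types $P,Q$.

**Claim.** *No type is a label in two different mixed duos.*

Suppose that two different mixed duos have labels $PQ$ and $QR$.

First let $P$ and $R$ belong to the same prime, allowing $P=R$. By symmetry assume $P\le R$. Move the index labelled $R$ from the second duo to the first, and relabel it $P$. In exchange, move the index labelled $Q$ from the first duo to the second. This is a valid assignment in which the two duos are $PP$ and $QQ$, contradicting minimality.

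Now let $P$ and $R$ belong to different primes. The duo in $Z_{PR}$ is a third duo, since $Q$ is not a type of that cell. Redistribute the six indices, keeping their labels, as follows. In each triple the duo in $Z_{PR}$ is listed last.
$$
\begin{aligned}
(PQ,\ QR,\ PP)&\longrightarrow(PP,\ QQ,\ PR),\\
(PQ,\ QR,\ RR)&\longrightarrow(QQ,\ RR,\ PR),\\
(PQ,\ QR,\ PR)&\longrightarrow(PP,\ QQ,\ RR).
\end{aligned}
$$
In every case each label is still a type of its cell, and the number of mixed duos decreases. This contradiction proves the claim.

If a mixed duo $PQ$ is not in $Z_{PQ}$, then by the claim the duo in $Z_{PQ}$ is $PP$ or $QQ$. Interchange the two duos. This is valid because both cells have $P$ and $Q$ among their types.

We may therefore assume that every mixed duo $PQ$ lies in $Z_{PQ}$, and that different mixed duos have no label in common.

### Step 4. Constructing the pairs

We partition the cells of positive dimension into pairs, so that each index receives a pair whose type is its label.

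*Mixed duos.* For a mixed duo $PQ$, put $u=u_P$ and $u'=u_Q$. The three cells $\{\pm u\}$, $\{\pm u'\}$ and $Z_{PQ}$ together hold two indices labelled $P$ and two labelled $Q$. Partition their eight points into
$$
\{u',\,u'-u\},\quad\{-u',\,u-u'\},\quad\{u,\,u+u'\},\quad\{-u,\,-u-u'\}.
$$
The first two pairs have type $P$ and the last two have type $Q$. By the claim, different mixed duos use different cells.

*Remaining cells of dimension one.* Each is itself a pair of the required type.

*Remaining cells of dimension $s\ge2$.* Such a cell has no mixed duo, so each label occurs in it an even number of times. Identify the cell with $\mathbb F_2^s$, with one coordinate for each domino factor. Let $f_1,\dots,f_s$ be the standard basis, and let $E$ be the subgroup of vectors of even weight.

For each of the $2^{s-1}=|E|$ indices $i$ in the cell, let $t(i)$ be the coordinate corresponding to its label. The elements $f_{t(i)}+f_1$ lie in $E$. They sum to zero, because each value of $t(i)$ occurs an even number of times.

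By Corollary 2.3, there is an enumeration $(x_i)$ of $E$ for which the elements $x_i+f_{t(i)}+f_1$ are distinct. The elements $x_i+f_{t(i)}$ then enumerate the vectors of odd weight. So the pairs $\{x_i,\,x_i+f_{t(i)}\}$ partition the cell, and they have the required types.

We have constructed $m$ disjoint pairs. The difference of the $i$-th pair generates the label of $i$, and hence lies in $\langle d_i\rangle$. By Corollary 4.3, the list $d_1,\dots,d_m$ is realizable. ∎
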